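\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
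\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Chern numbers and derived categories]{Chern numbers and derived categories in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the holomorphic Euler characteristic of a smooth projective variety is not a derived invariant in any positive characteristic. More generally, a combination of Chern numbers of $n$-folds can be a derived invariant in characteristic $p$ only if it is a combination of the numbers $c_1^ic_{n-i}$.
\end{abstract}

\maketitle

\section{Statements of results}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. The bounded derived category of coherent sheaves on a variety $X$ is denoted $D(X)$, and equivalences are exact and linear over the ground field.

A conjecture attributed to Kontsevich predicts that derived equivalent smooth projective complex varieties have the same Hodge numbers. A basic tool here is Rouquier's theorem that the group scheme $\Pic^0_X\rtimes \Aut^0_X$ is a derived invariant \cite{Rouquier}, extended to twisted derived categories by Olsson \cite{Olsson}. An equivalence need not respect the two factors. Popa and Schnell showed that in characteristic $0$ it nevertheless preserves the isogeny class of $\Pic^0_X$, and they deduced the conjecture for threefolds \cite{PS}. For complex fourfolds the numbers $h^{0,j}$ are derived invariants by work of Abuaf \cite{Abuaf17}, and the remaining Hodge numbers are now known to be invariant as well \cite{Antieau, Abuaf26}.

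In characteristic $p$, individual Hodge numbers can change under derived equivalence. Addington and Bragg found threefolds in characteristic $3$ for which this happens, and Petrov found examples of higher dimension for every $p$ \cite{AB}. Hodge numbers in characteristic $p$ also jump in smooth families, so it is natural to look instead at the Euler characteristics $\chi(\Omega^i_X)$, which are Chern numbers and do not jump. Antieau and Bragg proved that these are derived invariants in dimension at most $3$ \cite[1.3 and 5.33]{AntieauBragg}, and they vanish in Petrov's examples. Our main result is that even this numerical form of the conjecture fails from dimension $4$ on.

\begin{thm}\label{T:1}
For every integer $g\geq 2$ there exist smooth projective varieties $X$ and $Y$ of dimension $2g$ over $k$, and a finite purely inseparable morphism $Y\rightarrow X$, with the following properties.

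(1) There is an equivalence $D(Y)\simeq D(X)$.

(2) All Chern numbers of $X$ and $Y$ other than $c_2^g$ vanish, and
$$
c_2^g(Y)=p^{2g-2}c_2^g(X)>0.
$$

(3) For $0\leq i\leq 2g$ we have
$$
\chi(Y,\Omega^i_Y)=p^{2g-2}\chi(X,\Omega^i_X),\qquad \chi(X,\Omega^i_X)=\binom{2g}{i}\chi(X,\cO_X)>0.
$$
\end{thm}

\begin{example}
For $g=2$ we obtain, in every positive characteristic, derived equivalent fourfolds with
$$
\chi(Y,\cO_Y)=p^2\chi(X,\cO_X)\neq 0.
$$
By the theorem of Antieau and Bragg, the dimension cannot be lowered. By Abuaf's theorem, the pair $(X,Y)$ cannot be deformed to one which lifts to a derived equivalent pair in characteristic $0$. The number $\sum_i\chi(\Omega^i)$ is also multiplied by $p^2$. Over $\mathbf C$ this number is the signature, whose derived invariance is the key step in \cite{Antieau}.
\end{example}

\begin{cor}\label{C:1}
For $n\geq 4$ and $0\leq i\leq n$, the number $\chi(\Omega^i)$ is not a derived invariant of smooth projective $n$-folds over $k$.
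\end{cor}

The top Chern number $c_n$ is a derived invariant in every characteristic, since it is the Euler characteristic of Hochschild homology. The cases $g=2$ and $g=3$ of \ref{T:1} imply that it is the only one, up to Chern numbers divisible by $c_1$.

\begin{thm}\label{T:2}
Let $n\geq 1$ and let $\gamma$ be a rational linear combination of Chern numbers of degree $n$. Suppose that $\gamma(X)=\gamma(Y)$ whenever $X$ and $Y$ are derived equivalent smooth projective $n$-folds over $k$. Then $\gamma$ is a linear combination of
$$
c_n,\quad c_1c_{n-1},\quad c_1^2c_{n-2},\quad \dots,\quad c_1^n.
$$
\end{thm}

\begin{rem}
We do not decide which of the numbers $c_1^ic_{n-i}$ with $i>0$ are derived invariants. Our examples also leave open the conjecture in characteristic $0$, as well as Orlov's conjecture on rational Chow motives \cite{Orlov}. Indeed $Y\rightarrow X$ is a universal homeomorphism, so $X$ and $Y$ have the same rational motive.
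\end{rem}

\begin{rem}\label{R:idea}
The varieties $X$ and $Y$ are dual abelian fibrations over a base $S$ of dimension $g$. On a smooth fiber, the Rouquier isomorphism exchanges $\Aut^0$ and $\Pic^0$. Our equivalence sends the structure sheaf of the zero section of $Y$ to $\cO_X$, so up to sign $\chi(\cO_X)$ is the top Chern class of the bundle of Lie algebras of the fibers of $Y$. In characteristic $0$ a polarization identifies the Lie algebras of an abelian variety and its dual. In characteristic $p$ it may not, and the exchange of the two factors can then be detected numerically.

The construction starts from a principally polarized family $M\rightarrow S$, some of whose fibers degenerate, with a free action of a non-constant form $G$ of $\alpha_p^{g-1}$. The degenerate fibers make $\chi(\cO_M)$ nonzero. We set $X=M/G$, and $Y$ is a torsor over $M$ under the Cartier dual of $G$.
\end{rem}

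Dual abelian fibrations are also the source of the examples in \cite{AB}, and the use of a varying subgroup $\alpha_p$ goes back to Moret-Bailly \cite{MB}. Our base is modeled on the flag spaces of Ekedahl and van der Geer \cite{EvdG09}, and the calculation in section \ref{S:chern} is close to their calculation of the top Chern class of the Hodge bundle \cite{EvdG05}. The proof of the equivalence combines arguments of Bridgeland and Maciocia \cite{BM} and of Arinkin \cite{Arinkin}.

\section{Rank one degenerations}\label{S:degen}

Fix $g\geq 2$. We first recall Mumford's partial compactification of the moduli stack $\cA_g$ of principally polarized abelian varieties over $k$. The facts in \ref{P:base} and \ref{P:family} are standard. See \cite[\S 1]{MumfordSiegel}, and for arbitrary characteristic \cite[Chapters III--VI]{FC} and \cite{OlssonBook}. The Fourier transform on these degenerations is also studied in \cite{BFIM}.

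\begin{pg}\label{P:base}
Let $\overline{\cA}_g$ be a toroidal compactification with projective coarse space, and let $J$ be the semi-abelian scheme over it which extends the universal abelian scheme. Let $\cA'\subset\overline{\cA}_g$ be the open substack where $J$ has torus rank at most $1$. It is a smooth Deligne--Mumford stack, and its stabilizers act faithfully on the fibers of $J$.

The boundary $\partial=\cA'-\cA_g$ is a smooth divisor. It has an \'etale double cover by the stack of pairs $(B,c)$, where $B$ is a principally polarized abelian variety of dimension $g-1$ and $c$ is a point of its dual $\widehat B$. Over this cover $J$ is the extension
$$
0\rightarrow \Gm\rightarrow J\rightarrow B\rightarrow 0
$$
given by the line bundle $L_c$ corresponding to $c$. The complete local ring of $\cA'$ at a point of $\partial$ has the form $R[[t]]$, where $R$ is the complete local ring of $\partial$, in such a way that modulo each power of $t$ the group scheme $J$ is pulled back from $R$.
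\end{pg}

\begin{pg}\label{P:family}
There is a flat projective morphism $f\colon M\rightarrow \cA'$ with integral geometric fibers, whose smooth locus is $J$. The translation action of $J$ extends to $M$. Over the stack of pairs $(B,c)$, the family $M$ is obtained from the bundle $\bP(\cO\oplus L_c)$ over $B$ by gluing its two distinguished sections with a shift by $c$. The closed substack $\Sigma=M-J$ is the image of these sections. The group $J$ acts on $\Sigma$ through $B$, and $\Sigma\rightarrow\partial$ is a $B$-torsor.

\'Etale locally along $\Sigma$, the morphism $f$ is the product of $xy=t$ with an affine space, where $t$ is an equation for $\partial$. In particular $M$ is smooth. If $C$ is the Tate curve over $k[[t]]$, with special fiber the nodal cubic, then $C\times B$ is the restriction of $M$ to a formal curve meeting $\partial$ transversally at $(B,0)$.
\end{pg}

\begin{pg}\label{P:P}
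Put $W=M\times_{\cA'}M$. This stack is normal, and its singular locus is $\Sigma\times_\partial\Sigma$. The polarization gives a rigidified symmetric Poincar\'e bundle on the part of $W$ lying over $\cA_g$. Since the fibers of $W\rightarrow\cA'$ are integral, every Weil divisor on $W$ supported over $\partial$ is pulled back from $\cA'$. Hence the Poincar\'e bundle has a unique extension to a reflexive sheaf $P$ on $W$ for which the rigidification along the section $(0,0)$ extends. The sheaf $P$ is symmetric, and it is invertible on $J\times_{\cA'}M$.

For the same reason, the biextension structure of the Poincar\'e bundle extends to an isomorphism
\begin{equation}\label{E:biext}
(a\times 1)^*P\simeq \pr_{13}^*P\otimes\pr_{23}^*P
\end{equation}
on $J\times_{\cA'}M\times_{\cA'}M$, where $a$ denotes the action. There is a similar isomorphism in the other variable. These isomorphisms are associative, commutative and compatible with each other, because this is so over $\cA_g$.

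For a point $x$ of a fiber $M_s$, let $P_x$ denote the restriction of $P$ to $M_s\times\{x\}$. Then $P_0\simeq\cO_{M_s}$, and $P_{j+x}\simeq P_j\otimes P_x$ for $j\in J_s$.
\end{pg}

\begin{lem}\label{L:P}
(1) The sheaf $P$ is flat over both factors. Each $P_x$ is torsion free of rank $1$ on $M_s$, and it is invertible if and only if $x\in J_s$.

(2) For $s\in\partial$, the homomorphism $J_s\rightarrow \Pic^0_{\Sigma_s}$ sending $j$ to $P_j|_{\Sigma_s}$ induces an isomorphism $B_s\simeq\Pic^0_{\Sigma_s}$.
\end{lem}

\begin{proof}
We claim that $P$ is Cohen--Macaulay and not free at every point of $\Sigma\times_\partial\Sigma$. The complete local ring of $W$ at a closed point of this locus has the form
$$
R_0[[z_1,\dots,z_m]],\qquad R_0=k[[x,y,u,v]]/(xy-uv).
$$
Blowing up the ideal $(x,u)$ gives a small resolution with closed fiber $\bP^1$ and Picard group $\mathbf Z$, so the class group is generated by $(x,u)$. The completion of $P$ is therefore extended from a reflexive $R_0$-module $P'$. Thus $P$ is Cohen--Macaulay (resp.\ free) at the closed point if and only if $P'$ is, and if and only if $P$ is so at the generic point of the corresponding component of $\Sigma\times_\partial\Sigma$.

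It therefore suffices to prove the claim over the points $(B,0)$, which meet every component of $\partial$. There we can choose the $z_i$ so that some of them cut out the formal curve of \ref{P:family}. The restriction of $P$ over this curve is again extended from $P'$, and in particular is reflexive. So it is the exterior product of the Poincar\'e bundle of $B$ with a sheaf on $C\times_{k[[t]]}C$ which, up to a line bundle, is the ideal of the diagonal or its dual. These two sheaves are Cohen--Macaulay and are not free at the singular point. This proves the claim.

Since $W\rightarrow M$ is flat and $M$ is smooth, it follows that $P$ is flat over $M$ with Cohen--Macaulay fibers. This gives (1).

The maps in (2) factor through a homomorphism $B\rightarrow\Pic^0_{\Sigma/\partial}$ of abelian schemes over $\partial$. By the description just given it is an isomorphism over the points $(B,0)$, and hence everywhere.
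\end{proof}

\begin{lem}\label{L:support}
Assume that $k$ is uncountable. Let $s\in\partial$ and $x\in M_s$.

(1) The points $x'\in M_s$ with $\RHom_{M_s}(P_x,P_{x'})\neq 0$ lie in a countable union of curves.

(2) There are at most countably many $x'\in M_s$ with $P_{x'}\simeq P_x$.
\end{lem}

\begin{proof}
Suppose that $E=\Ext^i_{M_s}(P_x,P_{x'})$ is nonzero, and let $L$ be the line bundle $P_{x'}|_{J_s}\otimes (P_x|_{J_s})^{-1}$. Pull back $P_x$ and $P_{x'}$ to $J_s\times M_s$, once along the projection and once along the action. These two maps differ by an automorphism over $J_s$. Taking relative $\Ext$ sheaves and using \eqref{E:biext}, we get $E\otimes\cO_{J_s}\simeq E\otimes L$. So $L$ is the image of an idempotent matrix with entries in $\Gamma(J_s,\cO)$. This ring is $k$ or a ring of Laurent polynomials in one variable, and therefore $L$ is trivial.

Let $\Gamma\subset J_s(k)$ be the group of points $j$ for which $P_j|_{J_s}$ is trivial. We have shown that, within each of the two orbits $J_s$ and $\Sigma_s$, the points $x'$ in (1) lie in a single $\Gamma$-orbit. The line bundle $P_j$ is algebraically trivial, so its pullback to $\bP(\cO\oplus L_c)$ comes from a line bundle on $B_s$, namely $P_j|_{\Sigma_s}$. It is trivial on $J_s$ only if this line bundle is a power of $L_c$. By \ref{L:P} (2), the group $\Gamma$ is thus a countable union of cosets of the torus. This proves (1). It also proves (2) when $x\in\Sigma_s$, because then $x'\in\Sigma_s$ by \ref{L:P} (1), and the torus acts trivially on $\Sigma_s$.

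For (2) with $x\in J_s$, we show that the closed subgroup of points $j$ with $P_j\simeq\cO_{M_s}$ is finite. It is contained in the torus by \ref{L:P} (2). Suppose it is the whole torus, and let $x'\in\Sigma_s$ be a point in its closure. By semicontinuity there is a nonzero map $\cO_{M_s}\rightarrow P_{x'}$. This map is injective, and the two sheaves have the same Hilbert polynomial, so it is an isomorphism. That contradicts \ref{L:P} (1).
\end{proof}

\section{A complete base}

The Lie algebra of $J$ has a $p$-th power operation, which we view as a linear map $F^*\Lie J\rightarrow\Lie J$ and call the \emph{$p$-map}.

\begin{prop}\label{P:S}
There exist a smooth projective variety $S$ of dimension $g$, a morphism $S\rightarrow\cA'$, and a subbundle $N\subset\Lie J_S$ of rank $g-1$ such that the following hold.

(1) The $p$-map vanishes on $F^*N$.

(2) The scheme-theoretic preimage $\Delta\subset S$ of $\partial$ is a nonempty smooth divisor.

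(3) There is a finite \'etale cover $\Delta'\rightarrow\Delta$, on each connected component of which $J$ is the extension of a constant abelian variety $B$ by $\Gm$ given by a morphism $c$ to $\widehat B$. On at least one component, $c$ is surjective.
\end{prop}

\begin{proof}
Let $\cV$ be the stack over $\overline{\cA}_g$ classifying subbundles $N\subset\Lie J$ of rank $g-1$ on which the $p$-map vanishes. It is closed in a projective bundle over $\overline{\cA}_g$, so it is proper and has projective coarse space. The $p$-map of a torus is injective. Hence $N$ meets the Lie algebra of the toric part trivially, and $\cV$ lies over $\cA'$.

\emph{Step 1. Over $\cA_g$, the tangent spaces of $\cV$ have dimension at most $g$.} Let $H$ be the first de Rham cohomology of the universal abelian scheme, and let $\bE\subset H$ be the Hodge bundle. The polarization identifies $\Lie J$ with $H/\bE$. Frobenius embeds $F^*(H/\bE)$ as a subbundle of $H$, compatibly with the canonical and Gauss--Manin connections, and the composite map to $H/\bE$ is the $p$-map. Over $\cV$, the image $I$ of $F^*N$ is therefore a horizontal subbundle of rank $g-1$ contained in $\bE$. Consequently the map from $\Sym^2\bE\simeq\Omega^1_{\cA_g}|_{\cV}$ to $\Omega^1_{\cV}$ factors through the line bundle $\Sym^2(\bE/I)$. Its cokernel is locally generated by $g-1$ elements, which proves the assertion.

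The same argument with $I=\bE$ shows that the closed substack of $\cA_{g-1}$ defined by the vanishing of the $p$-map is \'etale over $k$. It is nonempty, since it contains products of supersingular elliptic curves.

\emph{Step 2. The boundary of $\cV$.} Over the stack of pairs $(B,c)$, the projection $N\rightarrow\Lie B$ is an isomorphism. So the $p$-map of $B$ vanishes, and by Step 1 the abelian scheme $B$ becomes constant on a finite \'etale cover. Fix such a $B$. By the equivalence between group schemes of height one and restricted Lie algebras, giving $N$ is the same as splitting $J\rightarrow B$ over the Frobenius kernel $B[F]$. An extension of $B$ by $\Gm$ together with such a splitting is the same as an extension of $B/B[F]$ by $\Gm$. These are classified by the dual of $B/B[F]$, an abelian variety of dimension $g-1$ which maps to $\widehat B$ by an isogeny.

Thus $\cV\times_{\cA'}\partial$ is nonempty and smooth of dimension $g-1$. By the last sentence of \ref{P:base}, the complete local rings of $\cV$ at its boundary points are obtained from those of the boundary by adjoining the variable $t$. So $\cV$ is smooth of dimension $g$ at these points.

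Replace $\cV$ by an irreducible component which meets the boundary. It has dimension $g$, so by Step 1 it is smooth everywhere.

\emph{Step 3. Passing to a scheme.} We follow Kresch and Vistoli \cite{KV}. Let $E$ be the bundle of functions on an infinitesimal neighborhood of the zero section of $J$, of order so large that the stabilizers of $\cV$ act faithfully on its fibers. Since $E$ has a trivial quotient, no nontrivial element of a stabilizer acts by a scalar. The points of $\bP(E^{\oplus (g+1)})$ with nontrivial stabilizer therefore form a closed subset of codimension greater than $g$. Its complement is an open subscheme of the projective coarse space.

Let $S$ be a general complete intersection of dimension $g$ in this coarse space. It lies in that open subscheme, and by Bertini's theorem it is smooth, connected and transverse to the boundary. It meets every fiber over $\cV$, so $S\rightarrow\cV$ is surjective. Statement (3) now follows from Step 2.
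\end{proof}

\section{The varieties $X$ and $Y$}

From now on $f\colon M\rightarrow S$, $J$, $\Sigma$ and $P$ denote the pullbacks to $S$ of the objects in section \ref{S:degen}. Since $\Delta$ is smooth, $M$ is a smooth projective variety of dimension $2g$. Put $U=S-\Delta$.

\begin{pg}
Let $G\subset J$ be the subgroup scheme of height one with Lie algebra $N$. Both $G$ and its Cartier dual $G^\vee$ are Zariski locally isomorphic to $\alpha_p^{g-1}$. The group $G$ acts freely on $J$. It also acts freely on $\Sigma$, because $G_s\rightarrow B_s$ is a closed immersion for $s\in\Delta$. Define
$$
q\colon M\rightarrow X:=M/G.
$$
This is a $G$-torsor, and in particular is finite and faithfully flat. It follows that $X$ is a smooth projective variety, flat over $S$, with integral fibers $X_s=M_s/G_s$. The bundle $\omega_X$ is trivial on the generic fiber, and is therefore pulled back from $S$.
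\end{pg}

\begin{pg}\label{P:Y}
By \eqref{E:biext}, the $\Gm$-torsor associated to $P|_{G\times_SM}$ is an extension
$$
0\rightarrow\Gm\rightarrow\cE\rightarrow G_M\rightarrow 0
$$
of commutative group schemes over $M$. It acts on the sheaf $P$, covering the action of $G$ on the first factor of $M\times_SM$. Define
$$
r\colon Y\rightarrow M
$$
to be the scheme of splittings of $\cE$. This is a $G^\vee$-torsor. Locally on $M$ it is given by equations
\begin{equation}\label{E:local}
z_i^p=\varphi_i,\qquad i=1,\dots,g-1.
\end{equation}

The universal splitting gives a $G$-linearization of $(1\times r)^*P$, which therefore descends to a coherent sheaf $Q$ on $X\times_SY$. The sheaf $Q$ is flat over $Y$. For $y\in Y_s$ we have $q^*Q_y\simeq P_{r(y)}$, so $Q_y$ is torsion free of rank $1$ on $X_s$.

Over $U$, the scheme $X_U=J_U/G$ is an abelian scheme, and $Y_U$ classifies algebraically trivial line bundles on $J_U$ together with a $G$-linearization. In other words, $Y_U$ is the dual of $X_U$ and $Q$ restricts to the Poincar\'e bundle \cite[\S 15]{MumfordAV}.
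\end{pg}

\begin{lem}
The scheme $Y$ is a smooth projective variety.
\end{lem}

\begin{proof}
Since $r$ is a finite homeomorphism, we need only check smoothness, and only over points $s\in\Delta$.

The restriction of $r$ to $\Sigma_s$ is the $G_s^\vee$-torsor corresponding to the homomorphism $G_s\rightarrow\Pic^0_{\Sigma_s}$, which is a closed immersion by \ref{L:P} (2). Its total space is thus isomorphic to the dual of the abelian variety $\Pic^0_{\Sigma_s}/G_s$, and is smooth. In terms of \eqref{E:local}, this says that $d\varphi_1\wedge\cdots\wedge d\varphi_{g-1}$ restricts to a nowhere vanishing form on $\Sigma_s$. In particular, $Y$ is smooth at the points lying over $\Sigma_s$.

The normalization of $M_s$ is smooth and contains a copy of $\Sigma_s$, so the pullback of this form to the normalization is nonzero. Hence the form is nonzero at some point of $J_s$, and $Y_s$ is smooth over that point. For $j\in J_s(k)$, the biextension structure shows that the translate of $\cE|_{M_s}$ by $j$ is the sum of $\cE|_{M_s}$ and a constant extension. The latter splits because $k$ is algebraically closed. So translation by $j$ lifts to $Y_s$, and $Y_s$ is smooth over all of $J_s$. As $Y$ is flat over the smooth variety $S$, it is smooth at these points too.
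\end{proof}

The composite $q\circ r\colon Y\rightarrow X$ is purely inseparable of degree $p^{2g-2}$.

\section{Proof of Theorem \ref{T:1} (1)}

\begin{pg}\label{P:int}
We use the intersection theorem and the acyclicity lemma in the following form, valid in any characteristic (see \cite[\S 5]{BM}). Let $K$ be a perfect complex on a smooth variety whose derived fibers are concentrated in degrees $[a,b]$. Then every irreducible component of the support of $K$ has codimension at most $b-a$. If all components have codimension exactly $b-a$, then $K$ is a Cohen--Macaulay sheaf placed in degree $b$.
\end{pg}

\begin{pg}
Put $n=2g$. Let $\Phi\colon D(Y)\rightarrow D(X)$ be the functor with kernel $Q$, let $\Psi$ be its left adjoint, and let $K\in D(Y\times Y)$ be the kernel of $\Psi\circ\Phi$. The derived fiber of $K$ at $(y,y')$ is dual to $\RHom_X(Q_y,Q_{y'})$. It therefore lies in degrees $[-n,0]$, and it vanishes unless $y$ and $y'$ lie over the same point of $S$.

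The functor $\Phi$ is an equivalence over $U$ by Mukai's theorem for abelian schemes \cite[1.1]{Mukai}. So the restriction of $K$ to $Y_U\times Y$ is a line bundle on the diagonal.
\end{pg}

\begin{lem}
The support of $K$ is the diagonal.
\end{lem}

\begin{proof}
After extending $k$ we may assume that it is uncountable. Let $Z$ be the support of the restriction of $K$ to the complement of the diagonal. We have $Z\subset Y\times_SY_\Delta$, and we must show that $Z$ is empty.

Let $y,y'\in Y_s$ with $s\in\Delta$, and suppose that $\RHom_{M_s}(P_{r(y)},P_{r(y')})=0$. By descent along the $G_s$-torsor $M_s\rightarrow X_s$ we get $\RHom_{X_s}(Q_y,Q_{y'})=0$. The derived restriction to $X_s$ of the $\cO_X$-module $Q_y$ is bounded, and its cohomology sheaves are direct sums of copies of $Q_y$. So $\RHom_X(Q_y,Q_{y'})=0$ as well. By \ref{L:support} (1), the fibers of the first projection $Z\rightarrow Y_\Delta$ therefore have dimension at most $1$. As $Y_\Delta$ has dimension $n-1$, the codimension of $Z$ in $Y\times Y$ is at least $n$.

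The sheaves $Q_y$ are torsion free of rank $1$ on integral fibers, and they all have the same Hilbert polynomial. Hence every nonzero map $Q_y\rightarrow Q_{y'}$ is an isomorphism. Let $Z'\subset Y\times Y$ be the closed set where such a map exists. Since $\omega_X$ is pulled back from $S$, Serre duality shows that off $Z'$ the group $\Ext^n_X(Q_y,Q_{y'})$ vanishes as well. So off $Z'$ the fibers of $K$ lie in degrees $[1-n,-1]$. By \ref{P:int}, a component of $Z$ not contained in $Z'$ would have codimension at most $n-2$. Therefore $Z\subset Z'$.

Now \ref{L:support} (2) shows that $Z\rightarrow Y_\Delta$ has finite fibers, so $Z$ has codimension at least $n+1$. A second application of \ref{P:int} shows that $Z$ is empty.
\end{proof}

\subsection{Completion of the proof}
The diagonal has codimension $n$, so by \ref{P:int} the complex $K$ is a Cohen--Macaulay sheaf. Its fiber at $(y,y)$ is dual to $\Hom(Q_y,Q_y)=k$. Thus $K$ is locally the structure sheaf of a subscheme without embedded points, which is supported on the diagonal and agrees with it over $U$. It follows that $K$ is a line bundle on the diagonal, and so $\Psi\Phi(\cO_y)\simeq\cO_y$ for every $y\in Y$.

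The adjunction map $\Psi\Phi(\cO_y)\rightarrow\cO_y$ is nonzero, and hence is an isomorphism. Therefore $\Phi$ is bijective on all the groups $\Ext^i(\cO_y,\cO_{y'})$. Since the sheaves $\cO_y$ form a spanning class, $\Phi$ is fully faithful \cite[1.49]{Huybrechts}.

Finally, $Q_y\otimes\omega_X\simeq Q_y$ for all $y$. By Serre duality the left and right orthogonals of the image of $\Phi$ coincide. As $D(X)$ is indecomposable they are zero, and $\Phi$ is an equivalence. \qed

\section{Proof of Theorem \ref{T:1} (2) and (3)}\label{S:chern}

Let $\iota\colon\Sigma\hookrightarrow M$ be the inclusion, let $\mathscr N$ be its normal bundle, and put $\sigma=[\Sigma]\in \mathrm{CH}^2(M)_{\bQ}$. Let $A\subset \mathrm{CH}^*(M)_\bQ$ be the subring generated by $\sigma$ and $f^*\mathrm{CH}^*(S)_\bQ$. Let $\mathfrak a\subset A$ be the ideal generated by the classes of positive degree pulled back from $S$.

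\begin{lem}\label{L:degree}
The degree map $\int_M$ vanishes on $\mathfrak a$, and $\int_M\sigma^g>0$.
\end{lem}

\begin{proof}
Let $T$ be a component of the cover $\Delta'$ in \ref{P:S} (3). The equation $xy=t$ shows that over $T$ we have $\mathscr N=L_1\oplus L_2$, where $L_1$ and $L_2$ are the normal bundles of the two sections of $\bP(\cO\oplus L_c)$, and that $L_1\otimes L_2$ is the pullback of $\cO_S(\Delta)$. Use one of the sections to identify $\Sigma_T$ with $B\times T$, in such a way that $L_1$ is the pullback of the Poincar\'e bundle along $1\times c$. Writing $\xi=c_1(L_1)$ and $\delta=[\Delta]$, we have
\begin{equation}\label{E:normal}
c_1(\mathscr N)=\delta,\qquad \iota^*\sigma=c_2(\mathscr N)=\xi(\delta-\xi).
\end{equation}

The variety $B\times T$ has dimension $2g-2$. Multiplication by $2$ on $B$ has degree $2^{2g-2}$, multiplies $\xi$ by $2$, and fixes classes from $T$. So if $b$ is a class on $T$ of degree $2g-2-j>0$, then $\int\xi^jb=0$. By \eqref{E:normal} this gives $\int_M\sigma^jf^*b=0$ whenever $j\geq 1$ and $b$ is a class of positive degree on $S$. The same holds for $j=0$, because $\dim S<2g$. This proves the first statement.

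The Poincar\'e bundle of $B$ has Euler characteristic $(-1)^{g-1}$, so
$$
\int_{B\times T}c_2(\mathscr N)^{g-1}=(-1)^{g-1}\int_{B\times T}\xi^{2g-2}=(2g-2)!\deg(c).
$$
Here $\deg(c)\geq 0$, with strict inequality for at least one $T$. The number $\int_M\sigma^g=\int_\Sigma c_2(\mathscr N)^{g-1}$ is a combination of these numbers with positive coefficients.
\end{proof}

\begin{lem}\label{L:chern}
The total Chern class $c(T_M)$ lies in $A$, and is congruent to $1+\sigma$ modulo $\mathfrak a$.
\end{lem}

\begin{proof}
The sheaf of relative logarithmic differentials of $M/S$ is locally free. It agrees with $f^*\bE$ on $J$, where $\bE=(\Lie J)^\vee$, and hence everywhere, since $\Sigma$ has codimension $2$. The local equation $xy=t$ then gives exact sequences
$$
0\rightarrow f^*\Omega^1_S\rightarrow\Omega^1_M\rightarrow\Omega^1_{M/S}\rightarrow 0,\qquad
0\rightarrow\Omega^1_{M/S}\rightarrow f^*\bE\rightarrow\iota_*\epsilon\rightarrow 0.
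$$
Here the last map is the residue, and $\epsilon$ is the $2$-torsion line bundle which records the ordering of the two branches.

By Grothendieck--Riemann--Roch, $\ch(\iota_*\epsilon)=\iota_*(\mathrm{td}(\mathscr N)^{-1})$. This class lies in $A$ by \eqref{E:normal}. Modulo $\mathfrak a$ we may compute it using formal Chern roots $\pm x$ for $\mathscr N$, where $x^2=-\sigma$. The result is $(1-e^{-x})(1-e^{x})$. Therefore
$$
\ch(\Omega^1_M)\equiv 2g-2+e^x+e^{-x}\pmod{\mathfrak a},
$$
and $c(T_M)\equiv(1+x)(1-x)=1+\sigma$.
\end{proof}

\subsection{Proof of \ref{T:1} (2)}
The cotangent complex of a torsor under a finite flat commutative group scheme over $S$ is the pullback of the co-Lie complex of the group, which is a perfect complex on $S$. So the classes $q^*T_X-T_M$ and $T_Y-r^*T_M$ in $K$-theory are pulled back from $S$. By \ref{L:chern}, the class $q^*c(T_X)$ lies in $1+\sigma+\mathfrak a$, and $c(T_Y)$ is the pullback along $r$ of an element of $1+\sigma+\mathfrak a$.

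Both $q$ and $r$ have degree $p^{g-1}$. By \ref{L:degree}, all Chern numbers of $X$ and $Y$ therefore vanish except for
$$
c_2^g(X)=p^{1-g}\int_M\sigma^g,\qquad c_2^g(Y)=p^{g-1}\int_M\sigma^g,
$$
and these are positive. \qed

\subsection{Proof of \ref{T:1} (3)}\label{S:chiy}
Write $\chi_y=\sum_i\chi(\Omega^i)y^i$. By (2), we can apply Hirzebruch--Riemann--Roch on $X$ or $Y$ with Chern roots $x,-x,0,\dots,0$, where $x^2=-c_2$. So $\chi_y$ is the degree of
$$
(1+y)^{2g-2}\cdot\frac{x(1+ye^{-x})}{1-e^{-x}}\cdot\frac{-x(1+ye^{x})}{1-e^{x}}
=(1+y)^{2g-2}\left(yx^2+(1+y)^2\frac{(x/2)^2}{\sinh^2(x/2)}\right).
$$
Since $g\geq 2$, the term $yx^2$ does not contribute, and we find
\begin{equation}\label{E:chiy}
\chi_y=(1+y)^{2g}\,\frac{(2g-1)|B_{2g}|}{(2g)!}\,c_2^g,
\end{equation}
where $B_{2g}\neq 0$ is the Bernoulli number. For example, $\chi(\cO)=c_2^2/240$ when $g=2$. Statement (3) now follows from (2). \qed

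\section{Proofs of Corollary \ref{C:1} and Theorem \ref{T:2}}

Recall that if $X$ and $Y$ are derived equivalent, then so are $X\times T$ and $Y\times T$ for every smooth projective variety $T$.

\subsection{Proof of \ref{C:1}}
To an $n$-fold attach the polynomial $\chi_{-u}=\sum_j a_ju^j$, which satisfies $a_j=a_{n-j}$. In each degree, the polynomials attached to products of copies of $\bP^1$ and $\bP^2$ span all palindromic polynomials. Multiply the fourfolds of \ref{T:1} by such products. By \eqref{E:chiy}, the resulting differences span all palindromic polynomials of degree $n$ divisible by $(1-u)^4$.

This subspace has codimension $2$, and is cut out by $\sum_j a_j$ and $\sum_j(j-n/2)^2a_j$. So if $a_i$ were a derived invariant, the characteristic function of $\{i,n-i\}$ on $\{0,\dots,n\}$ would have the form $\alpha+\beta(j-n/2)^2$. For $n\geq 4$ this function vanishes at two distinct values of $(j-n/2)^2$, which forces $\alpha=\beta=0$. This is a contradiction. \qed

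\begin{pg}
Let $\bL=\bigoplus_n\bL_n$ be the rational complex cobordism ring, graded by complex dimension. The space $\bL_n$ is dual to the space of rational combinations of Chern numbers of degree $n$, so every smooth projective variety over $k$ has a class in $\bL$. Let $I\subset\bL$ be the span of the differences $[X]-[Y]$ of derived equivalent varieties over $k$. It is an ideal, because $\bL$ is spanned by products of projective spaces.

For $g\geq2$, let $z_g\in\bL_{2g}$ be the class with $c_2^g=1$ whose other Chern numbers vanish. By \ref{T:1} we have $z_g\in I$.
\end{pg}

\begin{pg}
Let $V_1$ and $V_2$ be vector bundles of rank $2$ on a smooth projective variety $Z$. The relative projective cone over $\bP(V_1)\times_Z\bP(V_2)$ has two small resolutions, which are projective bundles over $\bP(V_1)$ and $\bP(V_2)$. They are related by a classical flop. Let $\mathfrak f\subset\bL$ be the ideal spanned by the differences of their classes, for all such data over $\mathbf C$. Totaro proved that $\bL/\mathfrak f$ is a polynomial ring on generators of degrees $1,2,3,4$ \cite[\S\S 4--5]{Totaro}.
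\end{pg}

\begin{lem}
We have $\mathfrak f\subset I$.
\end{lem}

\begin{proof}
The difference of the two classes depends linearly on the Chern numbers of $(Z,V_1,V_2)$. So $\mathfrak f$ is spanned by the cases where $Z$ is a product of projective spaces and the $V_i$ are sums of line bundles. These data exist over $k$, with the same Chern numbers.

The two resolutions are derived equivalent \cite{BO}. To see this in arbitrary characteristic, note that $\cO\oplus\cO(1)$ on the first and $\cO\oplus\cO(-1)$ on the second are tilting bundles relative to the cone \cite[\S 3]{VdB}. Up to line bundles pulled back from the cone, their summands agree in codimension $1$. After twisting the summands accordingly, the two bundles define the same sheaf of endomorphism algebras on the cone.
\end{proof}

\subsection{Proof of \ref{T:2}}
Let $I_0\subset I$ be the ideal generated by $\mathfrak f$, $z_2$ and $z_3$. We compute the dimension of $\bL/I_0$ in each degree.

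The Chern number given by the sum of the fourth powers of the Chern roots takes the value $2$ on $z_2$. So $z_2$ is a polynomial generator, and $\bL/(\mathfrak f,z_2)$ is a polynomial ring on generators of degrees $1,2,3$.

We claim that $z_3$ is nonzero in this ring. Otherwise $z_3\equiv z_2v$ modulo $\mathfrak f$ for some $v\in\bL_2$. The genera $\chi(\omega^{\otimes m})$ and $\chi_y$ are unchanged by classical flops, so they define ring homomorphisms on $\bL/\mathfrak f$. On $z_2$ and $z_3$, the value of $\chi(\omega^{\otimes m})$ is nonzero and independent of $m$. Its value on $v$ is then independent of $m$, which means that $c_1^2(v)=0$. By \eqref{E:chiy}, the polynomial $\chi_y(v)$ is a nonzero multiple of $(1+y)^2$. Setting $y=-1$ gives $c_2(v)=0$. Hence $v=0$, which contradicts $\chi_y(v)\neq0$. This proves the claim.

The Hilbert series of $\bL/I_0$ is therefore
$$
\frac{1-t^6}{(1-t)(1-t^2)(1-t^3)}=1+\sum_{n\geq 1}nt^n.
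$$
So the combinations of Chern numbers of degree $n$ which vanish on $I_0$ form a space of dimension $n$.

The numbers $c_1^ic_{n-i}$ are, up to nonzero factors, the coefficients of the ring homomorphism
$$
\bL\rightarrow\bQ[t],\qquad [X]\mapsto\int_Xc(T_X)e^{tc_1(X)}.
$$
This homomorphism kills $z_2$ and $z_3$. It also kills $\mathfrak f$, by Aluffi's theorem that $K$-equivalent smooth projective complex varieties have the same numbers $c_1^ic_{n-i}$ \cite{Aluffi}. The $n$ distinct monomials $c_1^ic_{n-i}$, $0\leq i\leq n-1$, are thus a basis for the combinations vanishing on $I_0$. A derived invariant $\gamma$ vanishes on $I$, hence on $I_0$, and so lies in their span. \qed

\end{document}
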